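\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\one}{\mathbf{1}}

\title{Mixing time of a spin chain under random global pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

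\begin{document}
\maketitle

\begin{abstract}
In 2025, Hu et al.\ showed that an Ising chain of $n$ qubits becomes universal under a few global control fields as soon as one of the fields breaks the reflection symmetry. Random pulses then drive the evolution towards Haar measure. They left open how efficiently this happens.

We prove that, in every representation, a vector which is almost fixed by six families of global rotations is almost fixed by the whole unitary group, with a constant independent of $n$. When the interaction can be switched on and off, this gives a constant spectral gap.

We then treat the analog model, in which the interaction is always on and may have a van der Waals tail, and the controls are bounded, random and constant on short intervals of fixed length. We show that it forms an approximate unitary $k$-design after $(nk)^{1+o(1)}$ pulses. The exponent is optimal for all $k\le 2^{n/2}$.
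\end{abstract}

\section{Introduction}

In their study of analog quantum simulators \cite{hu}, Hu et al.\ considered the following random process. There are $n$ qubits on a line, coupled by a fixed Ising-type Hamiltonian $H_0$. The qubits are not addressed one at a time. Instead there is a bounded number of control fields $H_1,\dots,H_d$, such as a laser that illuminates every atom, or every atom of one species. In each unit of time a fresh random vector $u\in\R^d$ of amplitudes is drawn, and the chain evolves by
\[
U(u)=\exp\bigl(-\ii(H_0+u_1H_1+\dots+u_dH_d)\bigr).
\]
We call this a \emph{pulse}. Successive pulses form a random walk on the unitary group.

Hu et al.\ proved that a nearest-neighbor chain with uniform $X$ and $Z$ fields is universal exactly when some further control breaks the reflection symmetry. For a two-species chain of Rydberg atoms they found numerically that the output probabilities approach the Porter--Thomas law. They stated the efficiency of convergence to Haar measure under global control as an open question, and left convergence to a state design for future study.

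Much more is known when the randomness varies in space. Brand\~ao, Harrow and Horodecki \cite{bhh} proved that circuits of independent local gates form $k$-designs in polynomial depth. Chen et al.\ \cite{chen} obtained a nearly linear dependence on $k$, and Baer and Haah \cite{bh} proved that brickwork circuits have a constant spectral gap. Anshu et al.\ \cite{anshu} then constructed a bounded set of depth-one circuits with a constant gap; see Liu and Helsen \cite{lh} for the Clifford group. These are the closest results to ours, but their generators are digital circuits designed for the purpose. For driven systems, eventual convergence follows from controllability \cite{bbk}. Further work on global driving includes \cite{sms} and the numerical study \cite{cm}. We know of no earlier polynomial bound for the process above.

It is natural to try to compare the pulses with a local circuit, as in \cite{dsc}, by writing each local gate as a sequence of pulses. There are two obstacles. In a periodic chain, a site near the middle can be singled out only by its distance from the ends, and known schemes such as \cite{rau} spend order $n$ pulses to do this. Moreover, a simulation needs precisely tuned amplitudes, whereas the walk uses typical ones.

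Here we answer the question. Our main result, Theorem \ref{main}, says that for every $\eta>0$ the evolution is a unitary $k$-design with relative error $\varepsilon$ after
\[
O\bigl((nk)^{\eta}\,(nk+\log(1/\varepsilon))\bigr)
\]
pulses, and that order $nk/\log(nk)$ pulses are necessary when $k\le 2^{n/2}$. It covers the two-species Rydberg chain of even length with its full van der Waals interaction, provided that the pulses are shorter than a constant and the ranges of the amplitudes contain zero. If the interaction can be switched off, the factor $(nk)^\eta$ disappears (Corollary \ref{switched}).

We get past the first obstacle without simulating the local gates. An argument of Burger \cite{burger} and Shalom \cite{shalom} for relative property (T) controls all $4^n$ Pauli operators at once, at constant cost, and the commutator of a Pauli operator with a global rotation is a rotation of an arbitrary set of qubits. For the second obstacle we show that tuned pulses can be replaced, to any fixed order, by products of typical ones.

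Section \ref{bk} recalls what we need about designs and almost fixed vectors. Section \ref{echosec} introduces the global rotations and their commutators. In Section \ref{paulisec} we prove the main lemma on Pauli operators, and in Section \ref{globalsec} we deduce the general theorem on global control. Section \ref{model} defines the driven chain, states Theorem \ref{main} and proves its lower bound. Section \ref{typical} contains the technical lemma on typical pulses, and Section \ref{finish} combines it with the general theorem to prove the upper bound.

\section{Background}\label{bk}

Throughout, $n\ge3$ and $\PU$ is the group of unitaries on $(\mathbb C^2)^{\otimes n}$ modulo scalars. Identities between group elements are read in $\PU$. Representations are continuous, unitary and finite-dimensional. For a representation $\rho$ and a closed subgroup $\cK$, let $\Pi_\cK$ be the orthogonal projection onto the vectors fixed by $\cK$, and let $\Pi=\Pi_{\PU}$. The representation that governs $k$th moments is
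\[
\rho_k(U)=U^{\otimes k}\otimes\overline U^{\otimes k}.
\]

\begin{definition}
For a random unitary $U$ let $\Phi(Y)=\E\,U^{\otimes k}Y(U^{\otimes k})^*$, and let $\Phi_0$ be the same map for Haar measure. We call $U$ an \emph{$\varepsilon$-approximate $k$-design} if $\Phi-(1-\varepsilon)\Phi_0$ and $(1+\varepsilon)\Phi_0-\Phi$ are completely positive. For a random walk on $\PU$, the \emph{mixing time} $T_k(\varepsilon)$ is the least $t$ such that the product of $t$ steps has this property.
\end{definition}

Further steps preserve the property. We use the following standard criterion.

\begin{lemma}[\cite{bhh,chen}]\label{design}
If $\|\E\rho_k(U)-\Pi\|\le4^{-nk}\varepsilon$, then $U$ is an $\varepsilon$-approximate $k$-design.
\end{lemma}

\subsection{Displacement}

Given a representation $\rho$ and a vector $v$, define the \emph{displacement} of an element $g$ and of a set $Q\subset\PU$ by
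\[
|g|_v=\|\rho(g)v-v\|,\qquad |Q|_v=\sup_{g\in Q}|g|_v .
\]
We drop the subscript when $v$ is understood. Clearly $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. Since $\Pi_\cK$ is the average of $\rho$ over $\cK$,
\begin{equation}\label{proj}
\|v-\Pi_\cK v\|\le|\cK|\le2\|v-\Pi_\cK v\| .
\end{equation}
If $\rho=\rho_k$ and $\|v\|\le1$, then for unitary matrices $g$ and $h$ we also have
\begin{equation}\label{lip}
|g|\le|h|+2k\|g-h\| .
\end{equation}

\begin{lemma}\label{average}
Let $g$ be a random element of a set $Q\subset\cK$ with $\|\E\rho(g)-\Pi_\cK\|\le1-c$, where $c>0$. Then $\|v-\Pi_\cK v\|\le|Q|/c$.
\end{lemma}

\begin{proof}
With $w=v-\Pi_\cK v$ we have $|Q|\ge\|v-\E\rho(g)v\|=\|w-\E\rho(g)w\|\ge c\|w\|$.
\end{proof}

Let $\cO_1$ be the group of products of arbitrary two-qubit gates on the pairs $(1,2),(3,4),\dots$, and let $\cO_2$ be the corresponding group for $(2,3),(4,5),\dots$. The one deep result that we import is the brickwork gap of Baer and Haah.

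\begin{theorem}[\cite{bh}]\label{brick}
In every representation of $\PU$ we have $\|\Pi_{\cO_2}\Pi_{\cO_1}-\Pi\|\le1-2^{-53}$.
\end{theorem}

By Lemma \ref{average}, it gives
\begin{equation}\label{brickdisp}
\|v-\Pi v\|\le2^{53}\bigl(|\cO_1|+|\cO_2|\bigr).
\end{equation}

\section{Global rotations and echoes}\label{echosec}

Let $X_i$ and $Z_i$ be the Pauli matrices on qubit $i$, and put $N_i=(I-Z_i)/2$. For $b\in[-1,1]^n$ define
\[
H_X=\sum_iX_i,\qquad H_Z=\sum_iZ_i,\qquad H_b=\sum_ib_iZ_i,\qquad H_{ZZ}=\sum_{i<n}Z_iZ_{i+1}.
\]
For $0<\beta\le1$, call $b$ \emph{$\beta$-asymmetric} if $|b_j-b_{n+1-j}|\ge\beta$ for at least one $j$. For a Hermitian matrix $H$ let
\[
K(H)=\{e^{\ii\theta H}:|\theta|\le\pi\}.
\]
The Hadamard gate on all the qubits, which exchanges $X_i$ and $Z_i$, is
\[
\Had=e^{\ii\pi H_Z/4}e^{\ii\pi H_X/4}e^{\ii\pi H_Z/4}.
\]
We also need the diagonal gate
\begin{equation}\label{Ddef}
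D=\exp\Bigl(\frac{\ii\pi}2\sum_{i<n}N_iN_{i+1}\Bigr)
=\exp\Bigl(\frac{\ii\pi}8(H_{ZZ}-2H_Z+Z_1+Z_n)\Bigr),
\end{equation}
which satisfies $D^4=I$, and the Hamiltonians $F_m=D^mH_XD^{-m}$. Set
\begin{equation}\label{deltadef}
\delta(v)=\max\bigl\{|K(H)|_v: H\in\{H_Z,H_b,F_0,F_1,F_2,F_3\}\bigr\}.
\end{equation}

For $x,z\in\F^n$ write $X^x=\prod_iX_i^{x_i}$ and $Z^z=\prod_iZ_i^{z_i}$. For a subspace $S\subset\F^n$ let
\[
\cP(S)=\{X^xZ^z:x,z\in S\},\qquad \cP=\cP(\F^n).
\]
In $\PU$ the group $\cP(S)$ is abelian and isomorphic to $S\times S$. Let $e_1,\dots,e_n$ be the standard basis of $\F^n$, put $e_0=e_{n+1}=0$, and let $A$ be the symmetric matrix with $Ae_i=e_{i-1}+e_{i+1}$. The gate $D^2$ applies a controlled-$Z$ to every pair of neighbors, so
\begin{equation}\label{cz}
D^2X^xZ^zD^{-2}=X^xZ^{z+Ax}.
\end{equation}

Our means of making global rotations local is the familiar spin echo.

\begin{lemma}\label{echo}
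Let $H$ be a real linear combination of commuting Hermitian Pauli operators, let $P\in\cP$, and let $H^P$ be the sum of the terms of $H$ that anticommute with $P$. Then
\[
Pe^{-\ii\theta H/2}Pe^{\ii\theta H/2}=e^{\ii\theta H^P}.
\]
In particular $|K(H^P)|\le2|P|+2|K(H)|$.
\end{lemma}

\begin{proof}
Conjugation by $P$ turns $H$ into $H-2H^P$, which commutes with $H$.
\end{proof}

The gate $D$ itself does not appear in (\ref{deltadef}). We make up for this by symmetrizing the vector.

\begin{definition}
A vector $v$ is \emph{balanced} if $\langle\rho(DgD^{-1})v,v\rangle=\langle\rho(g)v,v\rangle$ for all $g$. In this case $|DgD^{-1}|_v=|g|_v$ for all $g$.
\end{definition}

\begin{remark}\label{balance}
For any $v$, the vector $\tilde v=(\rho(D^m)v)_{m=0}^3$ in the representation $\rho^{\oplus4}$ is balanced, and $|g|_{\tilde v}^2=\sum_m|D^{-m}gD^m|_v^2$. Conjugation by $D$ permutes the six Hamiltonians in (\ref{deltadef}). Hence $\delta(\tilde v)\le2\delta(v)$, while $\|v-\Pi v\|\le\|\tilde v-\Pi\tilde v\|$.
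\end{remark}

\section{Main Pauli lemma}\label{paulisec}

Using (\ref{cz}) and $\Had$, one can pass from $\cP(S)$ to $\cP(AS)$, then to $\cP(A^2S)$, and so on. Done one step at a time, this incurs a loss that grows with the number of steps. The next lemma takes all the steps for the price of one. Its proof adapts the argument of Burger \cite{burger} and Shalom \cite{shalom} for $\mathrm{SL}_2(R)\ltimes R^2$ to the ring $R=\F[A]$.

\begin{lemma}\label{pauli}
Let $v$ be balanced, let $S$ be a subspace of $\F^n$, and let $\widehat S=\sum_{j\ge0}A^jS$. Then
\[
|\cP(\widehat S)|\le12\,|\cP(S)|+32\,\delta(v).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(v)$. Index the characters of $\cP$ by pairs $(\xi,\zeta)\in\F^n\times\F^n$, where $(\xi,\zeta)$ takes the value $(-1)^{\xi\cdot x+\zeta\cdot z}$ at $X^xZ^z$. For a set $E$ of characters, let $\mu(E)$ be the squared norm of the projection of $v$ onto the sum of the corresponding eigenspaces.

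An element $g$ that normalizes $\cP$ permutes the eigenspaces. If it maps $E$ into $E'$, then by the triangle inequality
\begin{equation}\label{move}
\sqrt{\mu(E)}\le\sqrt{\mu(E')}+|g| .
\end{equation}
We use three such elements, which act on characters as follows:
\[
e^{\ii\pi H_X/4}:(\xi,\zeta)\mapsto(\xi,\zeta+\xi),\qquad
\Had:(\xi,\zeta)\mapsto(\zeta,\xi),\qquad
D^2:(\xi,\zeta)\mapsto(\xi+A\zeta,\zeta).
\]
The first two have displacement at most $\delta$ and $3\delta$. The third preserves $\mu$ exactly, because the Fourier transform of $\mu$ is $P\mapsto\langle\rho(P)v,v\rangle$ and $v$ is balanced.

Let $\dep(\xi)$ be the least $j\ge0$ such that $\xi$ is not orthogonal to $A^jS$, with $\dep(\xi)=\infty$ if $\xi\perp\widehat S$. If two vectors have different depths, their sum has the smaller one. Since $A$ is symmetric,
\begin{equation}\label{lower}
\dep(A\zeta)=\dep(\zeta)-1\qquad\text{if }0<\dep(\zeta)<\infty .
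\end{equation}
The characters that are nontrivial on $\cP(\widehat S)$ fall into four disjoint sets:
\begin{align*}
E_0&=\{\min(\dep\xi,\dep\zeta)=0\},&E_1&=\{0<\dep\xi<\dep\zeta\},\\
E_2&=\{0<\dep\zeta<\dep\xi\},&E_3&=\{0<\dep\xi=\dep\zeta<\infty\}.
\end{align*}
Put $a_j=\sqrt{\mu(E_j)}$. The set $E_0$ consists of the characters that are nontrivial on $\cP(S)$, so $a_0\le|\cP(S)|$ by (\ref{proj}).

On $E_2\cup E_3$, equation (\ref{lower}) gives $\dep(\xi+A\zeta)=\dep(\zeta)-1$. Thus $D^2$ maps $E_2\cup E_3$ into $E_0\cup E_1$, and
\begin{equation}\label{twoone}
a_2^2+a_3^2\le a_0^2+a_1^2 .
\end{equation}
On the other hand, $\Had$ maps $E_1$ into $E_2$ and $e^{\ii\pi H_X/4}$ maps $E_1$ into $E_3$. By (\ref{move}), both $a_2$ and $a_3$ are at least $a_1-3\delta$. Substituting in (\ref{twoone}) gives $\sqrt2(a_1-3\delta)\le a_0+a_1$, whence $a_1\le3a_0+11\delta$. Finally, by (\ref{proj}) and (\ref{twoone}),
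\[
|\cP(\widehat S)|\le2\bigl(a_0^2+a_1^2+a_2^2+a_3^2\bigr)^{1/2}\le2\sqrt2\,(a_0+a_1)\le12a_0+32\delta .\qedhere
\]
\end{proof}

\section{Global control theorem}\label{globalsec}

\begin{theorem}\label{global}
There is a universal constant $C$ such that, if $b$ is $\beta$-asymmetric, then every vector $v$ in every representation of $\PU$ satisfies
\[
\|v-\Pi v\|\le C\beta^{-1}\delta(v).
\]
\end{theorem}

\begin{proof}
By Remark \ref{balance} we may assume that $v$ is balanced. Call an element or a set \emph{cheap} if its displacement is at most a universal constant times $\beta^{-1}\delta(v)$. The six sets in (\ref{deltadef}) are cheap, and so is $\Had$. Cheapness is preserved by products of boundedly many factors, by conjugation by $D$, and by Lemmas \ref{echo} and \ref{pauli}. We use these rules a bounded number of times. By (\ref{brickdisp}), it is enough to show that $\cO_1$ and $\cO_2$ are cheap.

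\medskip\noindent\textbf{Step 1: mirror pairs.}
Let $S=\{0,\one\}$, where $\one=(1,\dots,1)$. The group $\cP(S)$ is cheap, since $X^\one=e^{\ii\pi H_X/2}$ and $Z^\one=e^{\ii\pi H_Z/2}$. By Lemma \ref{pauli}, $\cP(\widehat S)$ is cheap. Put $f_i=e_i+e_{n+1-i}$. Then $f_0=0$, $A\one=f_1$ and $Af_i=f_{i-1}+f_{i+1}$, so every $f_i$ lies in $\widehat S$. Hence all the elements $X^{f_i}$ and $Z^{f_i}$ are cheap.

\medskip\noindent\textbf{Step 2: all Pauli operators.}
Choose $j<j'=n+1-j$ with $|b_j-b_{j'}|\ge\beta$. Lemma \ref{echo} with $P=X^{f_j}$ shows that $K(b_jZ_j+b_{j'}Z_{j'})$ and $K(Z_j+Z_{j'})$ are cheap. Their product contains $e^{\ii\theta(b_j-b_{j'})Z_j}$ for all $|\theta|\le\pi$. No factor $\beta^{-1}$ has been spent so far, so we may take a power of order $\lceil1/\beta\rceil$ and conclude that $Z_j$ is cheap. Conjugating by $\Had$ shows that $X_j$ is cheap.

Suppose that $j>1$. By (\ref{cz}), the element $P=Z_{j-1}Z_{j+1}=X_jD^2X_jD^{-2}$ is cheap. Lemma \ref{echo}, applied to $H_X$ and $Z^{f_{j-1}}$, shows that $K(X_{j-1}+X_{j'+1})$ is cheap. As $j'+1>j+1$, only the first of these two terms anticommutes with $P$. A second application of the lemma shows that $X_{j-1}$ is cheap, and therefore so is $Z_{j-1}$.

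Whether or not $j>1$, we have shown that $\cP(S')$ is cheap for $S'=\operatorname{span}(e_{j-1},e_j)$. The relation $Ae_i=e_{i-1}+e_{i+1}$ gives $\widehat{S'}=\F^n$. By Lemma \ref{pauli}, the whole group $\cP$ is cheap.

\medskip\noindent\textbf{Step 3: one-qubit layers.}
Let $\mathbb T_Z$ be the torus of all elements $\exp(\ii\sum_i\theta_iZ_i)$, and define $\mathbb T_X$ in the same way. By Step 2 and Lemma \ref{echo}, the set of elements
\[
\exp\Bigl(\ii\theta\sum_ix_iZ_i\Bigr),\qquad|\theta|\le\pi,\quad x\in\{0,1\}^n,
\]
is cheap. Choose $\theta$ and $x$ independently and uniformly. A nontrivial character of the torus is given by a nonzero $p\in\mathbb Z^n$, and its mean is $\mathbf P(\sum_ip_ix_i=0)\le\frac12$. By Lemma \ref{average} and (\ref{proj}), $\mathbb T_Z$ is cheap, and then so is its conjugate $\mathbb T_X$. By the Euler angle decomposition, $\mathbb T_Z\mathbb T_X\mathbb T_Z$ is the group of all tensor products of one-qubit gates. This group is therefore cheap.

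\medskip\noindent\textbf{Step 4: two-qubit layers.}
For every $x$, the element $X^x\,(D^{-1}X^xD)$ is cheap. By (\ref{Ddef}) and Lemma \ref{echo}, it equals
\[
\exp\Bigl(\frac{\ii\pi}4\sum_{i:\,x_i\ne x_{i+1}}Z_iZ_{i+1}\Bigr)
\]
up to a factor in $\mathbb T_Z$. Up to another such factor, this is a controlled-$Z$ on each edge with $x_i\ne x_{i+1}$. Every set of edges of a path has this form. Every two-qubit gate is a product of three controlled-$Z$ gates and four layers of one-qubit gates \cite{vd}. Using this decomposition on disjoint pairs in parallel, we find that $\cO_1$ and $\cO_2$ are cheap.
\end{proof}

The theorem already settles the case in which the interaction is one of the controls.

\begin{corollary}\label{switched}
Let $b\in\{0,1\}^n$ differ from its mirror image, and let one step of the walk be
\[
U=e^{\ii\theta_4H_b}e^{\ii\theta_3H_{ZZ}}e^{\ii\theta_2H_Z}e^{\ii\theta_1H_X},
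\]
with independent uniform angles in $[-\pi,\pi]$. There is a universal $c>0$ such that $\|\E\rho(U)-\Pi\|\le1-c$ in every representation. Hence $T_k(\varepsilon)=O(nk+\log(1/\varepsilon))$ for all $k$ and $0<\varepsilon<1$.
\end{corollary}

If $b$ equals its mirror image, then every step commutes with the reflection and the walk never mixes. So in this family, universality and a uniform spectral gap are equivalent.

\begin{proof}
The four Hamiltonians have integer spectra. Thus the four sets $K(H)$ are groups, and $\E\rho(U)$ is the product of the projections onto their fixed vectors. Let $v$ be a unit vector with $\Pi v=0$, and put $\alpha^2=1-\|\E\rho(U)v\|^2$. When the projections are applied to $v$ in turn, the squared lengths of the four increments add up to $\alpha^2$. So for each of the four groups, $v$ is within $2\alpha$ of a fixed vector, and the displacement of the group is at most $4\alpha$.

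Now $e^{\ii\pi H_{ZZ}/2}=Z_1Z_n$. Conjugating by $\Had$ and using Lemma \ref{echo}, we get $|K(Z_1+Z_n)|=O(\alpha)$. By (\ref{Ddef}) we have $|D|=O(\alpha)$, and so $\delta(v)=O(\alpha)$. Theorem \ref{global} shows that $\alpha$ is bounded below. The last assertion follows from Lemma \ref{design}.
\end{proof}

\section{The driven chain}\label{model}

We now define the analog model precisely. The length of a pulse is our unit of time. The interaction is
\[
H_0=\sum_{i<j}V_{ij}N_iN_j+\sum_iV_{ii}N_i
\]
for a real symmetric matrix $V$. The energy needed to flip qubit $i$ from $0$ to $1$ is the diagonal operator
\[
\omega_i=V_{ii}+\sum_{j\ne i}V_{ij}N_j .
\]
One step of the walk is $U(u)=\exp(-\ii(H_0+\sum_{a=1}^du_aH_a))$, with an independent copy of the random vector $u$ at each step. We make three assumptions.

\begin{enumerate}
\item[(A1)] We have $|V_{ij}|\le C_0|i-j|^{-2}$ for $i\ne j$. There are disjoint compact sets $I_0,I_1,I_2\subset(-\pi,\pi)$ such that $\omega_i$ takes its value in $I_q$ on every basis state in which exactly $q$ neighbors of $i$ are in state $1$.
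\item[(A2)] Each $H_a$ is a sum over the sites of one-qubit Hermitian operators of norm at most $1$. The first three are $H_1=H_X$, $H_2=H_Z$ and $H_3=H_b$, where $b$ is $\beta$-asymmetric.
\item[(A3)] We have $\|u\|\le C_0$. The law of $u$ dominates $c_0>0$ times Lebesgue measure on a compact convex set $\cB\subset\R^d$ that has nonempty interior and contains $0$, possibly on its boundary.
\end{enumerate}

From now on, constants may depend on $d,\beta,c_0,C_0,\cB$ and the sets $I_q$. They never depend on $n$ or $k$.

\begin{example}
The Ising interaction $JH_{ZZ}$ has the above form up to an additive constant. It satisfies (A1) whenever $0<|J|<\pi/4$, with $I_0=\{-4J,-2J\}$, $I_1=\{0,2J\}$ and $I_2=\{4J\}$.
\end{example}

\begin{example}
Suppose that $V_{i,i+1}=J\in(0,1]$, that the couplings decay as in (A1), and that $\sum_{j\ne i\pm1}|V_{ij}|\le J/3$ for all $i$. Then (A1) holds with $I_q=[qJ-J/3,\,qJ+J/3]$. For the van der Waals interaction $J|i-j|^{-6}$ the sum is less than $J/28$, which leaves room for the coefficient to depend on the species.

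Let $n$ be even and let two species alternate along the chain, as in \cite{hu}. Suppose that the two Rabi frequencies and the two detunings are independent and uniform on intervals containing $0$. Then (A2) and (A3) hold with $H_3=\sum_{i\text{ odd}}Z_i$ and $H_4=\sum_{i\text{ odd}}X_i$, and with $\cB$ a parallelepiped.
\end{example}

\begin{theorem}\label{main}
Assume (A1)--(A3). For every $\eta>0$ there is a constant $C_\eta$ such that for all $n\ge3$, $k\ge1$ and $0<\varepsilon\le\frac12$,
\[
T_k(\varepsilon)\le C_\eta\,(nk)^\eta\bigl(nk+\log(1/\varepsilon)\bigr).
\]
There is also a constant $c>0$ such that $T_k(\frac12)\ge c\,nk/\log(nk)$ whenever $k\le2^{n/2}$.
\end{theorem}

The lower bound is a dimension count, and we give it first.

\begin{proof}[Proof of the lower bound]
Let $t=T_k(\frac12)$. We may assume that $t\le nk$. Fix a unit vector $\psi$, let $U$ be the product of $t$ pulses, and put $y=(U\psi)^{\otimes k}$. The symmetric subspace has dimension $m=\binom{2^n+k-1}k\ge(2^n/k)^k\ge2^{nk/2}$. The design property implies that $\E\,yy^*$ is at least $1/(2m)$ times the projection onto this subspace. Hence every subspace $Y$ satisfies
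\begin{equation}\label{far}
\E\operatorname{dist}(y,Y)^2\ge\tfrac12(1-\dim Y/m).
\end{equation}

The matrix $U(u)^{\otimes k}$ is the exponential of an anti-Hermitian matrix of norm $O(nk)$ that is affine in $u$. Truncating the series at a suitable degree $p=O(nk)$ makes an error of at most $1/(10t)$. So $y$ is within $e^{1/10}-1<\frac12$ of a vector-valued polynomial in the $dt$ amplitudes, of degree at most $p$ in each. Let $Y$ be the span of its coefficients. By (\ref{far}) we have $(p+1)^{dt}\ge\dim Y\ge m/2$, and taking logarithms gives the bound.
\end{proof}

\begin{remark}
This proof uses only one input state. So state designs also require $(nk)^{1-o(1)}$ pulses, even for $k=1$. They form much later than the anticoncentration time of order $\log n$ observed numerically in \cite{hu}. We do not prove that observation.
\end{remark}

\section{Simulation by typical pulses}\label{typical}

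Theorem \ref{global} asks for the displacement of particular rotations, but the walk only gives information about the displacement of a pulse on average. In this section we pass from one to the other. Let
\[
W=e^{-\ii H_0},\qquad H_a(s)=e^{\ii sH_0}H_ae^{-\ii sH_0},\qquad\widetilde H_a=\int_0^1H_a(s)\,ds .
\]
Fix an even integer $r\ge4$. Constants may now depend on $r$ as well.

\begin{lemma}\label{technical}
Let $\rho=\rho_k$, and let $v$ and $v'$ be vectors with $\|v\|\le1$ and $\E\|\rho(U(u))v-v'\|^2\le\alpha^2$. For an integer $L\ge1$ put
\[
\Delta=L^{d/2}\alpha+nk\,L^{-r-1}.
\]
Then $\|\rho(W)v-v'\|\le C\Delta$, and $|e^{\ii\theta\widetilde H_a}|_v\le C\Delta$ for all $a$ and all $|\theta|\le1/L$.
\end{lemma}

\noindent\textbf{Method of proof.}
We use only pulses of amplitude $O(1/L)$, which costs the factor $L^{d/2}$. Most of them move $v$ close to $v'$. We show that any large enough set of such pulses generates the desired rotations up to order $r$ in $1/L$. Locality then bounds the remainder by $O(nL^{-r-1})$. Without locality we would only get $(n/L)^{r+1}$, which would force $L$ to exceed $n$.

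\subsection{Local error bounds}

For an integer $m\ge0$, define a norm on operators by
\[
\|H\|_{(m)}=\inf\ \max_i\sum_{J\ni i}|J|^m\|H_J\| ,
\]
where the infimum is over decompositions $H=\sum_JH_J$ with $H_J$ acting on the nonempty set $J$ of sites. These norms increase with $m$. They are invariant under adjoints and under conjugation by tensor products of one-qubit gates. Moreover
\begin{equation}\label{comm}
\|H\|\le n\|H\|_{(0)},\qquad\|[H,H']\|_{(m)}\le2^{m+2}\|H\|_{(m+1)}\|H'\|_{(m+1)}.
\end{equation}
For the second bound, note that $[H_J,H'_{J'}]$ vanishes unless $J$ meets $J'$, that its norm is at most $2\|H_J\|\|H'_{J'}\|$, and that $|J\cup J'|\le2|J||J'|$. A site in $J\cup J'$ lies in one of the two sets, say $J$, and summing over the $J'$ that meet $J$ costs a further factor $|J|$.

Let $\sigma_i=|1\rangle\langle0|$ act on qubit $i$, so that $X_i=\sigma_i+\sigma_i^*$. Then
\begin{equation}\label{freq}
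e^{\ii sH_0}\sigma_ie^{-\ii sH_0}=\sigma_ie^{\ii s\omega_i}.
\end{equation}

\begin{lemma}\label{spread}
For all $a$, $m$ and $s$ we have $\|H_a(s)\|_{(m)}\le C_m(1+|s|)^{m+1}$.
\end{lemma}

\begin{proof}
The diagonal part of $H_a$ commutes with $H_0$. So it suffices to treat a sum of the operators (\ref{freq}) with bounded coefficients. Let $R=\lceil|s|\rceil+1$ and write
\[
\sigma_ie^{\ii s\omega_i}=O_i\prod_{j:\,|j-i|>R}\bigl(I+(e^{\ii sV_{ij}}-1)N_j\bigr),
\]
where $O_i$ has norm $1$ and acts within distance $R$ of $i$. Expand the product. The term indexed by a set $J$ of distant sites has norm at most $\prod_{j\in J}|sV_{ij}|$, and it acts on at most $(2R+1)2^{|J|}$ sites. By (A1), $\sum_{|j-i|>R}|sV_{ij}|\le2C_0$. Hence the terms coming from $i$, weighted by the $m$th power of the number of sites, have total norm at most
\[
w=(2R+1)^m\exp(2^{m+1}C_0).
\]
Now fix a site $l$ and consider the terms that act on it. Each $i$ with $|i-l|\le R$ contributes at most $w$, and every other $i$ contributes at most $2^m|sV_{il}|\,w$. The sum over $i$ is $O(R^{m+1})$.
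\end{proof}

Let $B(s)$, $0\le s\le T$, be a piecewise continuous path of anti-Hermitian matrices. Its \emph{flow} is the function $g(\lambda)=g_T$, where $g_0=I$ and $\partial_sg_s=\lambda B(s)g_s$. The \emph{length} of the path is $\int_0^T\|B(s)\|_{(r)}\,ds$. A product of flows is the flow of the concatenated paths, and the inverse of a flow is the flow of $-B(T-s)$. The next lemma is a version of the commutator bound of Childs et al.\ \cite{trotter}.

\begin{lemma}\label{flow}
Let $g$ be the flow of a path of length $\ell$. Suppose that $g(\lambda)=I+O(\lambda^{r+1})$ as $\lambda\to0$, with any implied constant. Then $\|g(\lambda)-I\|\le Cn(\lambda\ell)^{r+1}$ for all $\lambda\ge0$, where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
Differentiating in $\lambda$ gives $g^{-1}g'=\int_0^Tg_s^{-1}B(s)g_s\,ds$. For any matrix $Y$,
\[
g_s^{-1}Yg_s=Y+\lambda\int_0^sg_{s'}^{-1}[Y,B(s')]g_{s'}\,ds' .
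\]
Applying this $r$ times, we write $g^{-1}g'$ as a polynomial in $\lambda$ of degree less than $r$, plus a remainder of norm at most
\[
\lambda^r\int_{[0,T]^{r+1}}\bigl\|[\cdots[B(s_0),B(s_1)],\dots,B(s_r)]\bigr\|\,ds_0\cdots ds_r .
\]
By (\ref{comm}) this is at most $Cn\lambda^r\ell^{r+1}$. Since $g$ is analytic, the hypothesis gives $g^{-1}g'=O(\lambda^r)$, so the polynomial vanishes. Now integrate the bound on $\|g'\|$.
\end{proof}

\subsection{Products of typical pulses}

Let $G(u)=W^{-1}U(u)$. The function $\lambda\mapsto G(\lambda u)$ is the flow of $-\ii\sum_au_aH_a(s)$ on $[0,1]$. Consider the power series $G(u)=I+\sum_{p\ne0}u^pG_p$, where $p$ runs over multi-indices. The coefficient of $u_a$ is $-\ii\widetilde H_a$.

We now replace the coefficients by symbols, so that $n$ plays no role. Take the free associative real algebra on letters $y_p$, $1\le|p|\le r$, give $y_p$ the weight $|p|$, and set all words of weight greater than $r$ equal to zero. The elements with constant term $1$ form a simply connected nilpotent Lie group. Put
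\[
\gamma(u)=1+\sum_pu^py_p,
\]
and let $\Gamma$ be the subgroup generated by $\gamma(\cB)$. We write $y_a$ for the coefficient of $u_a$.

\begin{lemma}\label{words}
There are $\kappa>0$ and an integer $\ell_0$, depending only on $r$ and $\cB$, with the following property. Let $\cG\subset\cB$ be closed, with measure at least $1-\kappa$ times that of $\cB$. Then each of the elements
\[
\gamma(w)\quad(w\in\cB),\qquad\exp(\theta y_a)\quad(|\theta|\le1,\ 1\le a\le d)
\]
is a product of at most $\ell_0$ factors of the form $\gamma(u)^{-1}\gamma(u')$ with $u,u'\in\cG$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is path connected, so it is a connected Lie subgroup \cite{yamabe}. In a simply connected nilpotent group such a subgroup is closed and unimodular, and it is the exponential of its Lie algebra $\mathfrak g$. The polynomial $\log\gamma(u)$ takes values in $\mathfrak g$ on the interior of $\cB$, so all its coefficients lie in $\mathfrak g$. In particular $y_a\in\mathfrak g$. The listed elements therefore form a compact subset of $\Gamma$.

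Consider the maps
\[
\Psi_l(u_1,u_1',\dots,u_l,u_l')=\prod_{j=1}^l\gamma(u_j)^{-1}\gamma(u_j')
\]
from $\R^{2ld}$ to $\Gamma$. They are polynomial in exponential coordinates. Since $\gamma(0)=1$, the sets $\Psi_l(\cB^{2l})$ cover $\Gamma$, so one of them has positive Haar measure. Fix this $l$. By Sard's theorem $\Psi_l$ is a submersion at some point. Being polynomial, it is then a submersion on a dense set, and so at an interior point of $\cB^{2l}$. Hence the image under $\Psi_l$ of the uniform law on $\cB^{2l}$ dominates a positive multiple of Haar measure on some nonempty, relatively compact open set $O\subset\Gamma$.

The complement of $\cG^{2l}$ has probability at most $2l\kappa$. So for small $\kappa$, the set $O'=O\cap\Psi_l(\cG^{2l})$ has at least nine tenths of the measure of $O$. There is a neighborhood of the identity, independent of $\cG$, such that $O\cap Oh$ has more than half the measure of $O$ for every $h$ in it. For such $h$ the sets $O'$ and $O'h$ meet, so $h\in(O')^{-1}O'$ is a product of $2l$ factors of the required form. As $\Gamma$ is connected, a fixed power of this neighborhood contains our compact set.
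\end{proof}

\begin{proof}[Proof of Lemma \ref{technical}]
By (A3) we have $L^{-1}\cB\subset\cB$, and the average of $\|\rho(U(u/L))v-v'\|^2$ over $u\in\cB$ is at most $CL^d\alpha^2$. By Markov's inequality, if $C_1$ is a large enough constant, then Lemma \ref{words} applies to
\[
\cG=\bigl\{u\in\cB:\|\rho(U(u/L))v-v'\|\le C_1L^{d/2}\alpha\bigr\}.
\]
For $u,u'\in\cG$ we have
\begin{equation}\label{pair}
\bigl|G(u/L)^{-1}G(u'/L)\bigr|_v=\bigl\|\rho(U(u'/L))v-\rho(U(u/L))v\bigr\|\le2C_1L^{d/2}\alpha .
\end{equation}

Let $h(\lambda)$ be either $G(\lambda w)$ with $w\in\cB$, or $e^{-\ii\lambda\theta\widetilde H_a}$ with $|\theta|\le1$. The substitution $y_p\mapsto\lambda^{|p|}G_p$ is an algebra homomorphism into the matrix polynomials modulo $\lambda^{r+1}$. It turns the conclusion of Lemma \ref{words} into
\[
\prod_jG(\lambda u_j)^{-1}G(\lambda u_j')=h(\lambda)+O(\lambda^{r+1}),
\]
with at most $\ell_0$ factors and with $u_j,u_j'\in\cG$ independent of $\lambda$. By Lemma \ref{spread}, the product times $h(\lambda)^{-1}$ is the flow of a path of bounded length. Lemma \ref{flow} shows that at $\lambda=1/L$ the product differs from $h(1/L)$ by at most $CnL^{-r-1}$ in norm. Together with (\ref{lip}) and (\ref{pair}), this gives $|h(1/L)|_v\le C\Delta$.

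The second choice of $h$ yields the second assertion. For the first, take any $w\in\cG$. Since $U(w/L)=WG(w/L)$,
\[
\|\rho(W)v-v'\|\le|G(w/L)|_v+\|\rho(U(w/L))v-v'\|\le C\Delta .\qedhere
\]
\end{proof}

\section{Applying Theorem \ref{global} to the driven chain}\label{finish}

Let $\rho=\rho_k$ and $M=\E\rho(U(u))$, so that the mean of $\rho$ after $t$ pulses is $M^t$. The operator $M$ is a contraction with $M\Pi=\Pi M=\Pi$. The next lemma says that a vector which loses little norm over a block of pulses is almost fixed by the global rotations in the middle of the block.

\begin{lemma}\label{block}
Let $v_0$ be a unit vector and $L\ge1$ an integer. Put $v_j=M^jv_0$ and $\alpha^2=1-\|v_{2L+1}\|^2$. Then
\[
\delta(v_L)\le C\bigl(L^{3+d/2}\alpha+nk\,L^{2-r}\bigr).
\]
\end{lemma}

We first deduce the main theorem from it.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Choose an even $r\ge4$ with $(7+d)/(r-2)\le\eta$. Let $v_0$ be a unit vector with $\Pi v_0=0$. Then $\Pi v_L=0$, and Theorem \ref{global} and Lemma \ref{block} give
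\[
\sqrt{1-\alpha^2}\le\|v_L\|\le C_2\bigl(L^{3+d/2}\alpha+nk\,L^{2-r}\bigr).
\]
Take $L=\lceil(4C_2nk)^{1/(r-2)}\rceil$, so that $C_2nkL^{2-r}\le\frac14$. Either $\alpha\ge\frac12$, or the left side exceeds $\frac12$ and $C_2L^{3+d/2}\alpha\ge\frac14$. In both cases $\alpha^2\ge cL^{-6-d}$. Therefore
\[
\|M^{2L+1}-\Pi\|\le\exp\bigl(-cL^{-6-d}/2\bigr).
\]
It follows that $\|M^t-\Pi\|\le4^{-nk}\varepsilon$ as soon as $t\ge CL^{7+d}(nk+\log(1/\varepsilon))$. Since $L^{7+d}=O((nk)^\eta)$, Lemma \ref{design} finishes the proof.
\end{proof}

It remains to prove the lemma. The idea, which goes back to Lloyd \cite{lloyd}, is that a drive of the right frequency flips a qubit conditionally on its neighbors. A filter that is constant on each set $I_q$ does not see the long-range part of the interaction at all.

\begin{proof}[Proof of Lemma \ref{block}]
Let $\Delta$ be as in Lemma \ref{technical}. We must show that $\delta(v_L)\le CL^3\Delta$. Displacements without a subscript refer to $v_L$. For $0\le j\le2L$,
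\[
\E\|\rho(U(u))v_j-v_{j+1}\|^2=\|v_j\|^2-\|v_{j+1}\|^2\le\alpha^2,
\]
so Lemma \ref{technical} applies to each pair $(v_j,v_{j+1})$. The diagonal controls commute with $H_0$, so $\widetilde H_2=H_Z$ and $\widetilde H_3=H_b$. Taking powers of order $L$, we get
\begin{equation}\label{diag}
|K(H_Z)|+|K(H_b)|\le CL\Delta .
\end{equation}
The first assertion of Lemma \ref{technical} gives $\|\rho(W)^jv_L-v_{L+j}\|\le CL\Delta$ for $|j|\le L$. Applying the second assertion at $v_{L+j}$, we obtain
\begin{equation}\label{shifted}
\bigl|W^{-j}e^{\ii\theta\widetilde H_1}W^j\bigr|\le CL\Delta\qquad(|j|\le L,\ |\theta|\le1/L).
\end{equation}

For a complex function $\phi$ on $I_0\cup I_1\cup I_2$, define
\[
H[\phi]=\sum_i\Bigl(\sigma_i\phi(\omega_i)+\bigl(\sigma_i\phi(\omega_i)\bigr)^*\Bigr),
\]
and note that $\|H[\phi]\|\le2n\sup|\phi|$. Let $f(\omega)=\int_0^1e^{\ii s\omega}ds$ and $\phi_j(\omega)=e^{\ii j\omega}f(\omega)$. By (\ref{freq}),
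\[
W^{-j}\widetilde H_1W^j=\int_j^{j+1}H_1(s)\,ds=H[\phi_j].
\]

Fix $m\in\{0,1,2,3\}$. On basis states in which $q$ neighbors of $i$ are in state $1$, conjugation by $D^m$ multiplies $\sigma_i$ by $\ii^{mq}$. The function $f$ has no zero in $(-\pi,\pi)$. So by (A1) there is a smooth $2\pi$-periodic function $\chi$, independent of $n$, such that $\chi f=\ii^{mq}$ on $I_q$ for $q=0,1,2$. Then $F_m=H[\chi f]$. Write $\chi(\omega)=\sum_{j\in\mathbb Z}c_je^{\ii j\omega}$, so that
\[
F_m=\sum_{j\in\mathbb Z}B_j,\qquad B_j=H[c_j\phi_j].
\]
Conjugation by $e^{\ii\theta H_Z}$ multiplies each $\sigma_i$ by $e^{-2\ii\theta}$ and fixes $\omega_i$. Thus $B_j$ is $|c_j|$ times a conjugate of $H[\phi_j]$ by an element of $K(H_Z)$. The $c_j$ are bounded, so (\ref{diag}) and (\ref{shifted}) give
\begin{equation}\label{term}
|e^{\ii\theta B_j}|\le CL\Delta\qquad(|j|\le L,\ \theta=O(1/L)).
\end{equation}
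Put $B=\sum_{|j|\le L}B_j$. The $c_j$ decay faster than every power of $|j|$. Together with Lemma \ref{spread}, this gives
\begin{equation}\label{tails}
\sum_j\|B_j\|_{(r)}\le C,\qquad\|F_m-B\|\le CnL^{-r}.
\end{equation}

We now use Suzuki's product formula of order $r$ \cite{suzuki}. It expresses $e^{\ii\theta B}$, up to $O(\theta^{r+1})$, as a product of factors $e^{\ii\theta aB_j}$ with real coefficients $a$. The coefficients, and the number of times that each $j$ occurs, are bounded in terms of $r$ alone. By (\ref{tails}), this product times $e^{-\ii\theta B}$ is the flow of a path of bounded length. So Lemma \ref{flow} bounds the error by $Cn|\theta|^{r+1}$. Using (\ref{tails}) again, we see that for $|\theta|\le1/L$ the matrix $e^{\ii\theta F_m}$ is within $CnL^{-r-1}$ of a product of $O(L)$ factors as in (\ref{term}). By (\ref{lip}),
\[
|e^{\ii\theta F_m}|\le CL^2\Delta+Cnk\,L^{-r-1}\le C'L^2\Delta\qquad(|\theta|\le1/L).
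\]
Taking powers of order $L$ gives $|K(F_m)|\le CL^3\Delta$. With (\ref{diag}), this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anshu} A.~Anshu, S.~Balasubramanian, J.~Haferkamp, A.~W.~Harrow and X.~Tan. Depth-1 expanders on the unitary group and applications. arXiv:2609.01605.

\bibitem{bh} T.~Baer and J.~Haah. Random unitary circuits with constant spectral gap. arXiv:2607.20919.

\bibitem{bbk} L.~Banchi, D.~Burgarth and M.~J.~Kastoryano. Driven quantum dynamics: will it blend? \emph{Phys. Rev. X} \textbf{7} (2017), 041015.

\bibitem{bhh} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow and M.~Horodecki. Local random quantum circuits are approximate polynomial-designs. \emph{Comm. Math. Phys.} \textbf{346} (2016), 397--434.

\bibitem{burger} M.~Burger. Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$. \emph{J. Reine Angew. Math.} \textbf{413} (1991), 36--67.

\bibitem{cm} E.~S.~Carrera and G.~Misguich. Haar-random-state statistics as a guide to state preparation in globally controlled Rydberg atom arrays. arXiv:2604.18457.

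\bibitem{chen} C.-F.~Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan. Incompressibility and spectral gaps of random circuits. arXiv:2406.07478.

\bibitem{trotter} A.~M.~Childs, Y.~Su, M.~C.~Tran, N.~Wiebe and S.~Zhu. Theory of Trotter error with commutator scaling. \emph{Phys. Rev. X} \textbf{11} (2021), 011020.

\bibitem{dsc} P.~Diaconis and L.~Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.} \textbf{21} (1993), 2131--2156.

\bibitem{hu} H.-Y.~Hu, A.~McClain Gomez, L.~Chen, A.~Trowbridge, A.~J.~Goldschmidt, Z.~Manchester, F.~T.~Chong, A.~Jaffe and S.~F.~Yelin. Universal dynamics with globally controlled analog quantum simulators. arXiv:2508.19075.

\bibitem{lh} G.~Liu and J.~Helsen. (Almost) quadruply optimal unitary designs in 1D. arXiv:2608.18650.

\bibitem{lloyd} S.~Lloyd. A potentially realizable quantum computer. \emph{Science} \textbf{261} (1993), 1569--1571.

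\bibitem{rau} R.~Raussendorf. Quantum computation via translation-invariant operations on a chain of qubits. \emph{Phys. Rev. A} \textbf{72} (2005), 052301.

\bibitem{sms} O.~Scholin, A.~S.~Matsoukas-Roubeas and S.~Subramanian. Generating random unitaries by products of conjugated Hamiltonian evolutions. arXiv:2609.38738.

\bibitem{shalom} Y.~Shalom. Bounded generation and Kazhdan's property (T). \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{90} (1999), 145--168.

\bibitem{suzuki} M.~Suzuki. General theory of fractal path integrals with applications to many-body theories and statistical physics. \emph{J. Math. Phys.} \textbf{32} (1991), 400--407.

\bibitem{vd} G.~Vidal and C.~M.~Dawson. Universal quantum circuit for two-qubit transformations with three controlled-NOT gates. \emph{Phys. Rev. A} \textbf{69} (2004), 010301.

\bibitem{yamabe} H.~Yamabe. On an arcwise connected subgroup of a Lie group. \emph{Osaka Math. J.} \textbf{2} (1950), 13--14.

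\end{thebibliography}

\end{document}
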